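\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\A}{\mathcal A}
\newcommand{\cemb}{\hookrightarrow\hookrightarrow}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Higher-order Sobolev embeddings for log-concave measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize continuous and compact Sobolev embeddings of every order, between arbitrary rearrangement-invariant spaces, for every log-concave probability measure on a domain in $\R^n$. We show that each higher-order Sobolev inequality implies an isoperimetric inequality, with a constant independent of the measure and of the dimension. For target spaces with positive lower Boyd index this gives a dimension-free converse to the reduction principle of Cianchi, Pick and Slav\'{\i}kov\'a, and a converse to Slav\'{\i}kov\'a's compactness theorem. For general targets the necessary and sufficient conditions involve a one-dimensional operator built from the measures of balls. They cannot be obtained by iterating first-order embeddings.
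\end{abstract}

\maketitle

\section{Introduction}

Since the work of Maz'ya (see~\cite{Ma}), isoperimetric inequalities have been a principal source of Sobolev embeddings. Let $\nu$ be a probability measure on a domain $\Omega\subseteq\R^n$ with isoperimetric function $I$, and let $X$, $Y$ be rearrangement-invariant spaces. Cianchi, Pick and Slav\'{\i}kov\'a~\cite{CPS} proved that the $m$-th order embedding
\begin{equation}\label{E:emb}
V^mX(\Omega,\nu)\hookrightarrow Y(\Omega,\nu)
\end{equation}
holds whenever the operator
\begin{equation}\label{E:H}
H^m_If(t)=\frac1{(m-1)!}\int_t^1\frac{|f(s)|}{I(s)}\Big(\int_t^s\frac{dr}{I(r)}\Big)^{m-1}ds
\end{equation}
is bounded from $X(0,1)$ into $Y(0,1)$. Slav\'{\i}kov\'a~\cite{S} proved that~\eqref{E:emb} is compact whenever this operator is compact. In these papers the conditions were shown to be necessary for John domains, for certain domains of revolution and for a family of product measures; see also the earlier work~\cite{KP,CP} on Lipschitz domains and on the Gauss space. In each case the proof uses explicit functions of one variable. This leaves open which embeddings hold for a given measure without such a special structure.

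We answer this question for all log-concave measures. The class contains the Gauss measure, the product measures of~\cite{CPS,S} and the normalized Lebesgue measure on any bounded convex domain. It is a natural setting for a converse. Buser~\cite{Bu} and Ledoux~\cite{L} showed that, under convexity, the Poincar\'e and logarithmic Sobolev inequalities imply isoperimetric inequalities with dimension-free constants. E.~Milman~\cite{M1,M2} extended this to first-order inequalities with Lebesgue and Orlicz norms. The necessity of the condition on $H^1_I$ was studied by Mart\'{\i}n and M.~Milman~\cite{MM}. The dimension-free results rest on gradient bounds for the heat semigroup. This method does not extend to order $m$, since higher derivatives of the semigroup involve higher derivatives of the density, which convexity does not control.

Our first result, Theorem~\ref{T:free}, says that for a log-concave measure any inequality
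$$
\inf_{\deg Q<m}\|u-Q\|_{Y}\le S\,\|\nabla^mu\|_X
$$
implies the isoperimetric inequality
\begin{equation}\label{E:isop}
I(t)\ge c_m\,t\,\Big(\frac{\varphi_Y(t)}{S\,\varphi_X(t)}\Big)^{1/m},\qquad 0<t\le\tfrac12 .
\end{equation}
Here $Q$ runs over polynomials, $\varphi_X$ and $\varphi_Y$ are the fundamental functions, and $c_m>0$ depends on $m$ only. If the lower Boyd index of $Y$ is positive, as it is for $L^q$, $L^{q,r}$ and $L^q(\log L)^\alpha$ with $q<\infty$, then the best constant $S$ is equivalent to the norm of $H^m_I$, uniformly in $n$ and $\nu$. For such $Y$, the embedding~\eqref{E:emb} is compact if and only if $H^m_I$ is compact.

For targets close to $L^\infty$ the converse fails. In fact, the method of~\cite{CPS}, which composes first-order embeddings, cannot be sharp there. We construct a log-concave measure on the disc and a second-order embedding into $L^\infty$ which is not a composition of two first-order ones (Theorem~\ref{T:noiter}). Our second result, Theorem~\ref{T:all}, identifies the operator that replaces $H^m_I$. Let $r_z(t)$ be the radius of the ball with centre $z$ and measure $t$, and set
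\begin{equation}\label{E:T}
T^mf(t)=\sup_{z\in\Omega}\ m\int_{r_z(t)}^{r_z(1/2)}f\big(\nu(B(z,r))\big)\,(r-r_z(t))^{m-1}\,dr .
\end{equation}
With no restriction on $m$, $X$ or $Y$, the embedding~\eqref{E:emb} holds if and only if $\|T^mf^*\|_Y\le C\|f\|_X$. It is compact if and only if the best such $C$ for functions supported in $(0,b)$ tends to zero with $b$. No smoothness, symmetry or doubling of $\nu$ is assumed. The constants in this second theorem are allowed to depend on $\nu$.

Let us indicate the methods and their origin. Theorem~\ref{T:free} is based on cut-off functions with dimension-free bounds for derivatives of all orders. We obtain them by replacing the heat semigroup with the Markov operator that adds Gaussian noise and then resamples. This operator is known from Eldan's stochastic localization~\cite{E}, from the proximal sampler of Lee, Shen and Tian~\cite{LST} and from the work of Klartag and Putterman~\cite{KlP}. Bounds for high-order derivatives also occur in the recent proof of the Kannan--Lov\'asz--Simonovits conjecture (see~\cite{BKL}). That theorem determines the size of $I(1/2)$, and we do not use it. The proof of Theorem~\ref{T:all} combines chains of balls, as in~\cite{HK}, with transport estimates of the kind used by Lott and Villani~\cite{LV} and Rajala~\cite{R}. An averaging argument compensates for the lack of doubling. Spaces $X$ close to $L^1$ require in addition an estimate adapted from~\cite[Lemma 7.11]{S} and a discretization in the spirit of~\cite{GP}.

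Sections~\ref{S:ri} and~\ref{S:sob} collect background material, and Section~\ref{S:op} deals with the one-dimensional operators. The main results are stated in Section~\ref{S:main}, where the first one is proved. The second is derived in Section~\ref{S:est} from pointwise estimates of rearrangements. Section~\ref{S:ex} contains examples.

\section{Rearrangement-invariant spaces}\label{S:ri}

We follow~\cite{BS}. The symbol $\|\cdot\|_X$ denotes both a rearrangement-invariant norm on $(\Omega,\nu)$ and its representation norm on $(0,1)$. The associate space is $X'$, and $\varphi_X(t)=\|\chi_{(0,t)}\|_X$. Recall that $\varphi_X(0_+)=0$ unless $X=L^\infty$.

The nonincreasing rearrangement $f^*$ is extended by zero to $[1,\infty)$, and $f^{**}(t)=\frac1t\int_0^tf^*$ for all $t>0$. We have
\begin{equation}\label{E:min}
f^{**}(t)=\min_{\lambda\ge0}\Big(\lambda+\frac1t\int(|f|-\lambda)_+\Big),
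\end{equation}
and the minimum is attained at $\lambda=f^*(t)$. We write $f\prec g$ if $f^{**}\le g^{**}$. This implies $\|f\|_X\le\|g\|_X$. Moreover, $\|f(\cdot/\lambda)\|_X\le\lambda\|f\|_X$ for $\lambda\ge1$ and every function $f$ on $(0,1)$.

We use the Hardy operator and its associate,
$$
\A f(t)=\frac1t\int_0^tf(s)\,ds,\qquad \A'f(t)=\int_t^1f(s)\,\frac{ds}s .
$$
Let $\kappa_Y\in[1,\infty]$ be the norm of $\A'$ on $Y$, which equals the norm of $\A$ on $Y'$. It is finite exactly when the lower Boyd index of $Y$ is positive \cite[Chapter 3, Theorem 5.15]{BS}. For instance, $\kappa_{L^q}=q$.

A \emph{nonincreasing function} is always understood to be nonnegative. A \emph{dyadic number} is one of $1,\frac12,\frac14,\dots$. Positive constants denoted by $C_m$, $c_m$ depend on $m$ only. Constants $C$, $c$ may depend also on $\nu$ and on the spaces involved.

\section{Sobolev spaces}\label{S:sob}

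Throughout the paper, $\Omega\subseteq\R^n$ is open and convex, and $\nu$ is a \emph{log-concave} probability measure on $\Omega$. That is, $d\nu=\omega\,dx$, where $\omega=e^{-V}$ and $V:\Omega\to\R$ is convex. The density $\omega$ is then bounded, continuous and positive in $\Omega$, and all polynomials are $\nu$-integrable.

The perimeter of $E$ in an open set $U\subseteq\Omega$ is $P_\nu(E,U)=\int_{U\cap\partial^ME}\omega\,d\mathcal H^{n-1}$, where $\partial^ME$ is the essential boundary. It is the infimum of $\liminf\int_U|\nabla g_k|\,d\nu$ over smooth $g_k$ tending to $\chi_E$ in $L^1(U,\nu)$. We write $P_\nu(E)=P_\nu(E,\Omega)$ and $I_\nu(t)=\inf\{P_\nu(E):\nu(E)=t\}$. We shall use the following facts.

\begin{itemize}
\item[(L1)] $I_\nu$ is positive and concave on $(0,1)$, and symmetric about $\frac12$; see~\cite{Bo} and~\cite[Theorem 1.8 and Section 6]{M1}.
\item[(L2)] If $V(x)-|x|^2/(2\sigma^2)$ is convex, then $\nu(E)(1-\nu(E))\le2\sigma P_\nu(E)$ for all $E$. This is a weak form of the Bakry--Ledoux inequality~\cite{BL}.
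\item[(L3)] If $Q$ is a polynomial of degree at most $d$, then $Q^*(s^\lambda)\le(4\lambda)^dQ^*(s)$ for $0<s<1$ and $\lambda\ge1$. This is the comparison lemma of Nazarov, Sodin and Volberg~\cite[\S2 and the last remark in \S1]{NSV}.
\end{itemize}
The first two are usually stated for the Minkowski content, of which the perimeter is the relaxation~\cite{ADG}. For $0<t\le1$ put
$$
I(t)=I_\nu(\min\{t,\tfrac12\}),\qquad \rho(t)=\frac t{I(t)} .
$$
By (L1), both functions are continuous and nondecreasing. Hence $\rho(\lambda t)\le\lambda\rho(t)$ for $\lambda\ge1$, and $(\Omega,\nu,I)$ is a compatible triplet in the sense of~\cite{S}.

Derivatives are measured by $|\nabla^ku|^2=\sum_{i_1,\dots,i_k}(\partial_{i_1}\cdots\partial_{i_k}u)^2$, so that $|\nabla|\nabla^ku||\le|\nabla^{k+1}u|$. The space $V^mX=V^mX(\Omega,\nu)$ consists of the $m$-times weakly differentiable functions $u$ with $|\nabla^mu|\in X$. Their lower-order derivatives are integrable~\cite[Corollary 4.3]{CPS}, and we set
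$$
[u]=\sum_{k<m}\|\nabla^ku\|_{L^1},\qquad \|u\|_{V^mX}=[u]+\|\nabla^mu\|_X .
$$
A compact embedding is denoted by $\cemb$.

\begin{theorem}[{\cite[Theorem 5.1]{CPS}, \cite[Theorems 5.1, 7.1 and Lemma 5.5]{S}}]\label{T:known}
\
\begin{itemize}
\item[(i)] If $H^m_I$ is bounded from $X$ into $Y$, then $V^mX\hookrightarrow Y$.
\item[(ii)] $H^m_I$ is compact from $X$ into $Y$ if and only if
$$\lim_{a\to0_+}\sup_{\|f\|_X\le1}\|H^m_I(\chi_{(0,a)}f)\|_Y=0,$$
and in this case $V^mX\cemb Y$.
\item[(iii)] Every bounded sequence in $V^mX$ has a subsequence converging in measure. If $\rho(0_+)=0$, then $V^1L^1\cemb L^1$.
\end{itemize}
\end{theorem}

We also need two first-order estimates of a known type. The first one uses a supremum operator similar to that of~\cite[Section 9]{CPS}, namely
$$
G_aw(t)=\sup_{t\le s\le a}\rho(s)\A w(s),\qquad 0<t\le a\le\tfrac12 .
$$

\begin{lemma}\label{L:first}
Let $0\le g\in V^1L^1$, let $0<a\le\frac12$ and let $w$ be nonincreasing on $(0,a)$. Then
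$$
\int_0^ag^*w\le g^*(a)\int_0^aw+\int_0^a|\nabla g|^*\,G_aw .
$$
If $u\in V^{k+1}L^1$ and either $\nu(u\ne0)\le\frac12$ or $\int\nabla^ku\,d\nu=0$, then
\begin{equation}\label{E:cheeger}
\|\nabla^ku\|_{L^1}\le3\rho(\tfrac12)\|\nabla^{k+1}u\|_{L^1}.
\end{equation}
\end{lemma}

\begin{proof}
Put $\mu(\lambda)=\nu(g\ge\lambda)$. For a.e.\ $\lambda>g^*(a)$ with $\mu(\lambda)>0$, the isoperimetric inequality gives
$$
\int_0^{\mu(\lambda)}w\le G_aw(\mu(\lambda))\,P_\nu(\{g>\lambda\}).
$$
We integrate in $\lambda$ and use the coarea formula to get
$$
\int_0^a(g^*-g^*(a))w\le\int_{\{g>g^*(a)\}}G_aw(\mu(g))\,|\nabla g|\,d\nu .
$$
Since $G_aw$ is nonincreasing and $\nu(\mu(g)\le s)\le s$ for all $s$, the Hardy--Littlewood inequality yields the first claim.

The choice $w=1$, $a=\frac12$ shows that $\|g\|_{L^1}\le\rho(\frac12)\|\nabla g\|_{L^1}$ if $\nu(g>0)\le\frac12$. This proves~\eqref{E:cheeger} in the first case. Subtracting a median, we also get $\|h\|_{L^1}\le2\rho(\frac12)\|\nabla h\|_{L^1}$ for scalar $h$ with mean zero. Apply this to $h=\langle\nabla^ku,Z\rangle$, where $Z$ is a tensor with independent standard Gaussian entries. As $\E|h|=\sqrt{2/\pi}\,|\nabla^ku|$ and $\E|\nabla h|\le|\nabla^{k+1}u|$, the second case follows.
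\end{proof}

The mean value of $g$ over $A$ with respect to $\nu$ is denoted by $\langle g\rangle_A$.

\begin{lemma}\label{L:transport}
Let $U\subseteq\Omega$ be bounded, open and convex, and let $g$ and $|\nabla g|$ belong to $L^1(U,\nu)$. If $A,B\subseteq U$ have measure at least $\tau>0$, then
$$
\langle g\rangle_A\le\langle g\rangle_B+(\diam U)\,(\chi_U|\nabla g|)^{**}(\tau).
$$
In particular, $\nu(E\cap U)\le(\diam U)P_\nu(E,U)$ whenever $\nu(E\cap U)\le\frac12\nu(U)$.
\end{lemma}

\begin{proof}
By density we may assume that $g$ is smooth in $U$. Let $\Psi$ be the Brenier map between the normalized restrictions of $\nu$ to $A$ and to $B$. Put $\Psi_s=(1-s)\,\mathrm{id}+s\Psi$, and let $\eta_s$ be the Lebesgue density of the image of the first measure under $\Psi_s$. By McCann's change of variables formula~\cite{Mc}, $\eta_0=(\eta_s\circ\Psi_s)\det D\Psi_s$ a.e.\ in $A$. The matrix $D\Psi$ is positive semidefinite, so $\det D\Psi_s\ge(\det D\Psi)^s$. Consequently
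$$
\eta_s\circ\Psi_s\le\eta_0^{1-s}(\eta_1\circ\Psi)^s\le\tau^{-1}\omega^{1-s}(\omega\circ\Psi)^s\le\tau^{-1}\omega\circ\Psi_s .
$$
Thus the probability density $\eta_s$ is at most $\tau^{-1}\omega\chi_U$, whence $\int|\nabla g|\eta_s\,dx\le(\chi_U|\nabla g|)^{**}(\tau)$. The first claim follows by integrating $\nabla g$ along the segments $s\mapsto\Psi_s(x)$. For the second one, take $A=E\cap U$, $B=U\setminus E$, $\tau=\nu(A)$ and let $g$ approximate $\chi_E$.
\end{proof}

\section{One-dimensional operators}\label{S:op}

For $z\in\Omega$ let $M_z(r)=\nu(B(z,r))$. The function $\log M_z$ is concave by Pr\'ekopa's theorem~\cite{P}. So $M_z$ has a continuous increasing inverse $r_z$ on $(0,1)$, with $r_z(0_+)=0$. Put
$$
D_z(t,a)=(r_z(a)-r_z(t))_+ .
$$
Since $M_z'(r)=P_\nu(B(z,r)\cap\Omega)$ for a.e.\ $r$, we have
\begin{equation}\label{E:growth}
(\log M_z)'\ge\frac1{\rho(M_z)}\quad\text{a.e.\ on }\{M_z\le\tfrac12\}.
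\end{equation}
In particular, $D_z(t,a)\le\int_t^ads/I(s)$ for $t<a\le\frac12$.

Let $f$ be nonincreasing. For $t<\frac12$ we denote by $T^m_zf(t)$ the expression under the supremum in~\eqref{E:T}, and we put $T^m_zf(t)=0$ for $t\ge\frac12$. Thus $T^m=\sup_zT^m_z$. Let $\pi_f$ be the measure on $(0,\frac12]$ with $\pi_f((s,\frac12])=f(s_+)$ for $s<\frac12$. By the Fubini theorem,
\begin{equation}\label{E:repr}
T^m_z(\chi_{(0,b)}f)(t)=\int D_z(t,\min\{a,b\})^m\,d\pi_f(a),\qquad 0<b\le1 .
\end{equation}
So $T^mf$ is finite and nonincreasing. Also, $f_k\uparrow f$ implies $T^mf_k\uparrow T^mf$. Since $D_z(t,a)\le D_z(t,\min\{a,b\})+D_z(b,a)$, the Minkowski inequality gives
\begin{equation}\label{E:mink}
(T^m_zf(t))^{1/m}\le(T^m_z(\chi_{(0,b)}f)(t))^{1/m}+(T^m_zf(b))^{1/m}.
\end{equation}
The same then holds for $T^m$. As $f(b)\le\|f\|_{L^1}/b$, it follows that
\begin{equation}\label{E:split}
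T^mf\le2^mT^m(\chi_{(0,b)}f)+C(b)\|f\|_{L^1}.
\end{equation}
Finally, by the H\"older inequality,
\begin{equation}\label{E:holder}
T^{m-j}f(t)\le(T^mf(t))^{1-j/m}f(t)^{j/m},\qquad 0\le j<m .
\end{equation}

The first result of this section bounds $T^m$ from below in terms of $\rho$.

\begin{lemma}\label{L:balls}
For every $t\in(0,\frac14]$ there is $z\in\Omega$ such that
\begin{equation}\label{E:ball}
D_z(t,a)\ge c\rho(t)\log(a/t),\qquad 2t\le a\le\tfrac12,
\end{equation}
where $c$ depends only on $n$. Consequently, for such $t$ and all nonincreasing $f$,
\begin{gather}
\rho(t)^m\le C\,T^m\chi_{(0,2t)}(t),\label{E:low1}\\
\rho(t)^m\int_t^1f(s)\log^{m-1}\Big(\frac st\Big)\frac{ds}s\le C\,T^m(f(\cdot/2))(t).\label{E:low2}
\end{gather}
\end{lemma}

The second one compares $H^m_I$ with multiplication by $\rho^m$. Set
$$
N(a)=\sup_{\|f\|_X\le1}\|\chi_{(0,a)}\rho^mf^*\|_Y,\qquad N=N(1).
$$

\begin{lemma}\label{L:mult}
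We have $N\le C_m\|H^m_I\|_{X\to Y}$. If $\kappa_Y<\infty$, $a$ is dyadic and $w$ is nonincreasing, then
\begin{gather}
\|\chi_{(0,a)}\rho^m\A^mw\|_{X'}\le C_m\kappa_Y^mN(a)\|w\|_{Y'},\label{E:dual}\\
\|H^m_I(\chi_{(0,a)}f)\|_Y\le C_m\kappa_Y^mN(a)\|f\|_X,\qquad f\in X.\label{E:HN}
\end{gather}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{L:balls}]
Let $r=\sup_zD_z(t,2t)$, let $\nu(E)=t/2$ and let $K>1$. Fix $z\in\Omega$ and put $U=B(z,Kr)\cap\Omega$. If $\nu(E\cap U)\le\frac12\nu(U)$, then $\nu(E\cap U)\le2KrP_\nu(E,U)$ by Lemma~\ref{L:transport}. Otherwise $M_z(Kr)<2\nu(E\cap U)\le t$. By concavity, the slope of $\log M_z$ on $[r,Kr]$ is then at least its slope on $[r_z(t),r_z(2t)]$, hence at least $(\log2)/r$. This gives $M_z(r)\le2^{1-K}M_z(Kr)$. In both cases
$$
\nu(E\cap B(z,r))\le2KrP_\nu(E,U)+2^{2-K}\nu(E\cap U).
$$
We sum over $z$ in a maximal $r$-separated subset of $\Omega$. The balls $B(z,r)$ cover $\Omega$, and no point lies in more than $(2K+1)^n$ of the sets $U$. If $K$ is so large that $(2K+1)^n2^{2-K}\le\frac12$, we get $\nu(E)\le CrP_\nu(E)$. Hence $\rho(t)\le2\rho(t/2)\le2Cr$, with $C$ depending only on $n$.

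Choose $z$ with $D_z(t,2t)\ge r/2$. The convexity of $y\mapsto r_z(e^y)$ gives~\eqref{E:ball}, and~\eqref{E:low1} is the case $a=2t$. We prove~\eqref{E:low2} with $T^m_z$ in place of $T^m$. By linearity it suffices to take $f=\chi_{(0,a)}$ with $t<a\le1$. Then~\eqref{E:ball} applies to $a'=\min\{2a,\frac12\}$, and $\log(a'/t)\ge\frac12\log(a/t)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{L:mult}]
The first claim follows from the inequality $H^m_If^*(t/2)\ge2^{-m}\rho(t)^mf^*(t)/m!$.

Put $v=\A^mw$. Then $v$ is nonincreasing and $tv(t)$ is nondecreasing. So $\rho^mv$ varies by a factor of at most $2^{m+1}$ on each interval $(2^{-j-1},2^{-j})$. Given $h\ge0$, let $\tilde h$ be obtained by averaging $h$ over these intervals. Then $\tilde h\prec h$, and $\tilde h(t)\le\tilde h^*(t/2)$ because the interval containing $t$ is longer than $t/2$. Therefore
$$
\int_0^a\rho^mvh\le2^{m+1}\int_0^a\rho(t)^m\tilde h^*(t/2)v(t)\,dt\le2^{m+2}N(a)\|h\|_X\|v\|_{Y'},
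$$
which proves~\eqref{E:dual}. The operator $H^m_I$ is the $m$-th iterate of $f\mapsto\A'(\rho|f|)$, and $\rho$ is nondecreasing. Hence $H^m_If\le(\A')^m(\rho^m|f|)$. Since $H^m_If$ is nonincreasing, \eqref{E:HN} follows from~\eqref{E:dual} by duality.
\end{proof}

\section{Main results}\label{S:main}

Let $S$ and $S_0$ be the least constants in $[0,\infty]$ such that
\begin{align*}
\inf_{\deg Q<m}\|u-Q\|_Y&\le S\,\|\nabla^mu\|_X&&\text{for all }u\in V^mX,\\
\|u\|_Y&\le S_0\|\nabla^mu\|_X&&\text{if, moreover, }\textstyle\int\nabla^ku\,d\nu=0\text{ for }k<m .
\end{align*}
The side conditions can be met by subtracting a polynomial of degree less than $m$, so $S\le S_0$.

\begin{theorem}\label{T:free}
Let $\nu$ be a log-concave probability measure on $\Omega\subseteq\R^n$, let $m\in\mathbb N$, and let $X$, $Y$ be rearrangement-invariant spaces.
\begin{itemize}
\item[(a)] We have $N\le C_mS$. In particular, \eqref{E:isop} holds.
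\item[(b)] If $\kappa_Y<\infty$, then each of the numbers $S$, $S_0$ and $\|H^m_I\|_{X\to Y}$ lies between $c_mN$ and $C_m\kappa_Y^mN$. The embedding $V^mX\hookrightarrow Y$ holds if and only if they are finite.
\item[(c)] If $\kappa_Y<\infty$, then the following conditions are equivalent:
\begin{itemize}
\item[(i)] $V^mX\cemb Y$;
\item[(ii)] $H^m_I$ is compact from $X$ into $Y$;
\item[(iii)] $\lim_{a\to0_+}N(a)=0$.
\end{itemize}
\end{itemize}
The constants $c_m$ and $C_m$ are independent of $n$, $\nu$, $X$ and $Y$.
\end{theorem}

The assumption $\kappa_Y<\infty$ cannot be omitted from the equivalence in (b), see Theorem~\ref{T:noiter}. The next theorem needs no such assumption.

\begin{theorem}\label{T:all}
Let $\nu$ be a log-concave probability measure on $\Omega\subseteq\R^n$, let $m\in\mathbb N$, and let $X$, $Y$ be rearrangement-invariant spaces. Put
$$
\eta(b)=\sup_{\|f\|_X\le1}\|T^m(\chi_{(0,b)}f^*)\|_Y,\qquad0<b\le1 .
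$$
\begin{itemize}
\item[(a)] $V^mX\hookrightarrow Y$ if and only if $\eta(1)<\infty$.
\item[(b)] $V^mX\cemb Y$ if and only if $\lim_{b\to0_+}\eta(b)=0$.
\end{itemize}
\end{theorem}

\begin{remark}
Theorem~\ref{T:all} determines the optimal target of $V^mX$. The functional
$$
\|w\|_{Z'}=\sup_{\|f\|_X\le1}\int_0^1w^*\,T^mf^*
$$
is a rearrangement-invariant norm; it is finite on constants by part (a) with $Y=L^1$. The condition $\eta(1)<\infty$ means that $Y'\hookrightarrow Z'$. Thus the associate space $Z$ is the smallest rearrangement-invariant space into which $V^mX$ embeds.
\end{remark}

In the rest of this section we prove Theorem~\ref{T:free}. The main step is the following construction.

\begin{lemma}\label{L:cut}
For every $t\in(0,\frac12]$ there are $w\in C^\infty(\R^n)$ and a set $O$ with $\nu(O)\le2t$ such that
$$
0\le w\le\chi_O,\qquad\nu(w=1)\ge\frac t2,\qquad|\nabla^mw|\le C_m\rho(t)^{-m}\chi_O\quad(m\in\mathbb N).
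$$
\end{lemma}

\begin{proof}
Choose $E$ with $\nu(E)=t$ and $P_\nu(E)\le2I(t)$, and put $\sigma=\rho(t)/24$. Let $\xi$ be a random vector with law $\nu$, let $Z$ be an independent standard Gaussian vector, and let $\xi'=\xi+\sigma Z$. The conditional law $\nu_y$ of $\xi$ given $\xi'=y$ has a density $\omega_y$ proportional to $\omega(x)e^{-|x-y|^2/(2\sigma^2)}$, so (L2) applies to it. Since $\E\,\omega_{\xi'}(x)=\omega(x)$ for every $x\in\Omega$, we have $\E P_{\nu_{\xi'}}(E)=P_\nu(E)$. Hence the function $h(y)=\nu_y(E)$ satisfies
$$
\E\big[h(\xi')(1-h(\xi'))\big]\le2\sigma P_\nu(E)\le t/6 .
$$
Define $v(x)=\E\,h(x+\sigma Z)$. Conditioning on $\xi'$, we obtain
$$
\int_E(1-v)\,d\nu=\E\big[\chi_E(\xi)(1-h(\xi'))\big]=\E\big[h(\xi')(1-h(\xi'))\big]\le t/6 .
$$
In the same way, $\int_{\Omega\setminus E}v\,d\nu\le t/6$. By the Chebyshev inequality, $\nu(v\ge\frac23)\ge t/2$, and the set $O=\{v>\frac13\}$ has measure at most $2t$.

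Let $\mathrm{He}_\alpha$ be the Hermite polynomials, so that the variables $\mathrm{He}_\alpha(Z)/\sqrt{\alpha!}$ are orthonormal. Differentiation of the Gaussian kernel gives $\partial^\alpha v(x)=\sigma^{-|\alpha|}\E[h(x+\sigma Z)\mathrm{He}_\alpha(Z)]$. Since $0\le h\le1$, the Bessel inequality yields
$$
|\nabla^kv|^2=\sum_{|\alpha|=k}\frac{k!}{\alpha!}(\partial^\alpha v)^2\le k!\,\sigma^{-2k}.
$$
Fix a smooth $\zeta:\R\to[0,1]$ equal to $0$ on $(-\infty,\frac13]$ and to $1$ on $[\frac23,\infty)$, and put $w=\zeta(v)$. The tensor $\nabla^mw$ is a sum, over the partitions of $\{1,\dots,m\}$, of terms $\zeta^{(l)}(v)\nabla^{k_1}v\otimes\dots\otimes\nabla^{k_l}v$ with permuted indices, where $k_1+\dots+k_l=m$. Our tensor norm is multiplicative on tensor products and invariant under permutations of indices. So $|\nabla^mw|\le C_m\sigma^{-m}\chi_O$.
\end{proof}

\begin{proposition}\label{P:test}
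Let $f$ be bounded, nonincreasing and equal to zero on $(a,1)$, where $a\le\frac1{16}$. Then there is $u\in C^\infty(\R^n)$ with $\nu(u\ne0)\le4a$ such that
$$
|\nabla^mu|^*(t)\le C_mf(t/4)\qquad\text{and}\qquad\rho(t)^mf(t)\le C_m(u-Q)^*(t/16)
$$
for all $t\in(0,1)$ and all polynomials $Q$ of degree less than $m$.
\end{proposition}

\begin{proof}
Assume that $f\ne0$. Put $A=\rho^mf$ and $L=28^m$. By (L3) with $\lambda=7$,
\begin{equation}\label{E:remez}
Q^*(t/8)\le LQ^*(8t),\qquad0<t\le\tfrac1{16}.
\end{equation}
Let $t_1$ be the largest dyadic number with $A(t_1)>0$. Let $t_{k+1}$ be the largest dyadic number below $t_k$ with $A(t_{k+1})\ge4LA(t_k)$. The sequence is finite because $A$ is bounded. Take $w_k$ and $O_k$ from Lemma~\ref{L:cut} with $t=t_k$, and set
$$
u=\sum_kA(t_k)w_k .
$$
The set $\bigcup_{l\ge k}O_l$ has measure at most $4t_k$. Since $\rho$ is nondecreasing, $f(t_{k+1})\ge2f(t_k)$. Outside $\bigcup_{l>k}O_l$ we therefore have $|\nabla^mu|\le C_m\sum_{l\le k}f(t_l)\le2C_mf(t_k)$. This proves the claims about $\nu(u\ne0)$ and $|\nabla^mu|^*$.

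Next, $u^*(t_k/4)\ge A(t_k)$, while $u^*(4t_k)\le\sum_{l<k}A(t_l)\le A(t_k)/(2L)$. Put $e_k=(u-Q)^*(t_k/8)$. Using $(g+h)^*(2s)\le g^*(s)+h^*(s)$ twice, and~\eqref{E:remez}, we get
\begin{align*}
A(t_k)&\le e_k+Q^*(t_k/8)\le e_k+LQ^*(8t_k)\\
&\le e_k+L\big(e_k+u^*(4t_k)\big)\le(1+L)e_k+\tfrac12A(t_k).
\end{align*}
Thus $A(t_k)\le2(1+L)e_k$. Given $t$ with $A(t)>0$, let $s\in(t/2,t]$ be dyadic and let $k$ be the last index with $t_k\ge s$. Then $A(t)\le2^mA(s)\le2^{m+2}LA(t_k)$ and $e_k\le(u-Q)^*(t/16)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:free}]
(a) Apply Proposition~\ref{P:test} to $\chi_{(0,1/16)}f^*$ for bounded $f$. By the boundedness of dilations and monotone convergence, $N(\frac1{16})\le C_mS$. Since $\rho(t)^mf^*(t)\le16^m\rho(t/16)^mf^*(t/16)$, we have $N\le16^{m+1}N(\frac1{16})$. The choice $f=\chi_{(0,t)}$ gives $2^{-m-1}\rho(t)^m\varphi_Y(t)\le N\varphi_X(t)$, and~\eqref{E:isop} follows.

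(b) In view of (a) and Lemma~\ref{L:mult}, only the upper bound for $S_0$ is missing. Let $u$ satisfy the side conditions, and put $g_k=|\nabla^ku|$ and $G=G_{1/2}$. For $k<m$, \eqref{E:cheeger} gives $g_k^*(\frac12)\le12\rho(\frac12)\int_0^{1/2}g_{k+1}^*$. Also, $\rho(\frac12)\int_0^{1/2}w\le\frac12Gw$. So Lemma~\ref{L:first} yields $\int_0^{1/2}g_k^*w\le7\int_0^{1/2}g_{k+1}^*Gw$ for every nonincreasing $w$. Hence
\begin{equation}\label{E:iter}
\int_0^1u^*w\le2\cdot7^m\int_0^{1/2}g_m^*\,G^mw .
\end{equation}
Put $\Phi_k(t)=\sup_{t\le s\le1/2}\rho(s)^k\A^kw(s)$. For $\tau<s\le\frac12$ we have $\Phi_k(\tau)\le\rho(s)^k\A^kw(\tau)+\Phi_k(s)$. Averaging over $\tau\in(0,s)$ and using $\A^kw\le\A^{k+1}w$, we get $\rho\,\A\Phi_k\le2\Phi_{k+1}$. By induction, $G^mw\le2^{m-1}\Phi_m$.

On $[s,2s]$ the function $\rho^m\A^mw$ is at least half of its value at $s$. Therefore $\Phi_m\le2(\rho^m\A^mw)^*$ a.e. Now~\eqref{E:iter} and~\eqref{E:dual} give $S_0\le C_m\kappa_Y^mN$.

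If $V^mX\hookrightarrow Y$, then $S_0<\infty$ by~\eqref{E:cheeger}. The converse follows from Theorem~\ref{T:known}(i).

(c) By~\eqref{E:HN} and Theorem~\ref{T:known}(ii), we have (iii)$\Rightarrow$(ii)$\Rightarrow$(i). Assume (i). We claim that, whatever $Y$ is,
\begin{equation}\label{E:small}
\lim_{a\to0_+}\sup\{\|u\|_Y:\|\nabla^mu\|_X\le1,\ \nu(u\ne0)\le a\}=0 .
\end{equation}
Indeed, a sequence with $\|\nabla^mu_k\|_X\le1$ and $\nu(u_k\ne0)\to0$ is bounded in $V^mX$ by~\eqref{E:cheeger}. It is relatively compact in $Y$ and tends to zero in measure, so it tends to zero in $Y$. Proposition~\ref{P:test} and~\eqref{E:small} give (iii).
\end{proof}

\section{Rearrangement estimates}\label{S:est}

Theorem~\ref{T:all} is a consequence of the following two pointwise statements.

\begin{theorem}\label{T:upper}
There is $C=C(\nu,m)$ such that for every $u\in V^mL^1$ one can find a nonincreasing function $F\prec|\nabla^mu|+[u]$ with
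$$
u^*(t)\le C\,T^mF(t),\qquad0<t\le\tfrac14 .
$$
\end{theorem}

\begin{proposition}\label{P:lower}
Let $b\le\frac18$ be dyadic, let $f$ be a nonincreasing step function vanishing on $[b,1)$, and let $\varepsilon>0$. Then there is $u\in W^{m,\infty}(\R^n)$ with $\nu(u\ne0)\le3b$ such that
$$
|\nabla^mu|^*(t)\le Cf(t/3)\quad(0<t<1),\qquad T^mf(2t)\le Cu^*(t)\quad(t\ge\varepsilon),
$$
where $C$ depends only on $n$ and $m$.
\end{proposition}

We prove Theorem~\ref{T:upper} through three lemmas. Fix $u\ne0$ and write
$$
g_j=|\nabla^ju|\quad(j<m),\qquad f=g_m=|\nabla^mu|+[u],\qquad K(s)=\int_0^sf^* .
$$
Put also
$$
W_k(t)=\sup\{T^kF(t):F\text{ nonincreasing},\ F\prec f\},\qquad W=W_m .
$$
These functions are finite, positive and nonincreasing on $(0,\frac12)$. We first show that $u^*\le CW$, which is the desired estimate with $F$ depending on $t$. We then remove this dependence.

\begin{lemma}\label{L:chain}
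Let $0<b\le\frac12$. For $x\in\Omega$ let $J_x=\{i\in\mathbb Z:M_x(2^i)<b\}$. There are numbers $\Gamma_i(x)\ge0$, $i\in J_x$, such that for a.e.\ $x$,
\begin{gather}
|u(x)|\le\frac Cb(1+|x|)^{m-1}[u]+C\sum_{i\in J_x}2^{im}\Gamma_i(x),\label{E:chain}\\
\Gamma_i(x)\le\lambda+\frac C{M_x(2^i)}\int_{B(x,10\cdot2^i)}(f-\lambda)_+\,d\nu,\qquad\lambda\ge0 .\label{E:gamma}
\end{gather}
Moreover, there is a nonincreasing $F_x\prec Cf$, vanishing on $[b,1)$, such that
\begin{equation}\label{E:heavy}
\sum_{i\in J_x,\ M_x(2^{i-1})\ge t}2^{im}\Gamma_i(x)\le2^mT^m_xF_x(t),\qquad t>0 .
\end{equation}
The constant $C$ depends only on $\nu$ and $m$.
\end{lemma}

\begin{proof}
Fix two distinct points of $\Omega$. Given $x$, let $x_0$ be one of them that is farthest from $x$. Put $\ell=|x-x_0|$ and $e=(x_0-x)/\ell$, and note that $\ell\ge c(1+|x|)$. Let
$$
B_i=\begin{cases}B(x+2^{i+2}e,2^i)\cap\Omega&\text{if }2^i\le\ell/8,\\ B(x,2^i)\cap\Omega&\text{otherwise.}\end{cases}
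$$
In the first case the homothety $h(y)=y+2^{i+2}\ell^{-1}(x_0-y)$ maps $B(x,2^i)\cap\Omega$ into $B_i$. Its Jacobian is at least $2^{-n}$. Since $\omega$ is bounded, $\omega(h(y))\ge\min\{\omega(y),\omega(x_0)\}\ge c\,\omega(y)$. Hence there is $c_0>0$, depending only on $\nu$, such that
$$
\nu(B_i)\ge\tau_i:=c_0M_x(2^i),\qquad i\in\mathbb Z .
$$

Let $U_i$ be the convex hull of $B_i\cup B_{i+1}$, so that $U_i\subseteq B(x,10\cdot2^i)$. Let $i_0=1+\max J_x$. Then $2^{i_0}\le2r_x(\frac12)\le C(1+|x|)\le C\ell$. Thus the number of $i\in J_x$ with $2^{i+1}>\ell/8$ is bounded. For the other indices, $3\cdot2^i<(y-x)\cdot e<10\cdot2^i$ on $U_i$. It follows that
\begin{equation}\label{E:overlap}
\sum_{i\in J_x}\chi_{U_i}\le C .
\end{equation}

Put $d_i=20\cdot2^i$, $\Gamma_{j,i}=(\chi_{U_i}g_j)^{**}(\tau_i)$ and $\Gamma_i(x)=\Gamma_{m,i}$. Then~\eqref{E:gamma} follows from~\eqref{E:min}. Apply Lemma~\ref{L:transport} with $B=B_{i+1}$ and take the supremum over all $A\subseteq U_i$ of measure $\tau_i$. This gives
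$$
\langle g_j\rangle_{B_i}\le\Gamma_{j,i}\le\langle g_j\rangle_{B_{i+1}}+d_i\Gamma_{j+1,i},\qquad j<m .
$$
By iteration in $j$,
$$
d_i^j\langle g_j\rangle_{B_i}\le\sum_{l=j}^{m-1}d_i^l\langle g_l\rangle_{B_{i+1}}+d_i^m\Gamma_i(x).
$$
Since $(l+1)d_i^l\le d_{i+1}^l$, the numbers $E_i=\sum_{j<m}d_i^j\langle g_j\rangle_{B_i}$ satisfy $E_i\le E_{i+1}+md_i^m\Gamma_i(x)$. We have $E_{i_0}\le Cb^{-1}(1+|x|)^{m-1}[u]$. At a Lebesgue point of $u$ we also have $|u(x)|\le\liminf_{i\to-\infty}E_i$. Summation yields~\eqref{E:chain}.

Finally, put $F_x=\sup_{i\in J_x}\Gamma_i(x)\chi_{(0,M_x(2^i))}$. By~\eqref{E:min} and~\eqref{E:overlap},
$$
\int_0^1(F_x-\lambda)_+\le\sum_{i\in J_x}M_x(2^i)(\Gamma_i(x)-\lambda)_+\le C\int_\Omega(f-\lambda)_+\,d\nu
$$
for every $\lambda\ge0$. So $F_x\prec Cf$, again by~\eqref{E:min}. If $i$ occurs in~\eqref{E:heavy}, then $r_x(t)\le2^{i-1}<2^i\le r_x(\frac12)$, and therefore
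$$
2^{im}\Gamma_i(x)\le2^mm\int_{2^{i-1}}^{2^i}F_x(M_x(r))(r-r_x(t))^{m-1}\,dr .
$$
Summing, we obtain~\eqref{E:heavy}.
\end{proof}

\begin{lemma}\label{L:weak}
For $0<t\le\frac14$ and $0\le j<m$ we have
$$
g_j^*(t)\le CW(t)^{1-j/m}f^{**}(t)^{j/m}.
$$
\end{lemma}

\begin{proof}
We use Lemma~\ref{L:chain} with $b=\frac12$. The terms occurring in~\eqref{E:heavy} contribute at most $CW(t)$ to~\eqref{E:chain}. The other terms are those for which $x$ belongs to
$$
L_i=\{x\in\Omega:M_x(2^{i-1})<t\}.
$$
We estimate them on average. Put $\sigma_i=t\exp(2^{i-2}/\rho(t))$. By~\eqref{E:growth},
$$
M_x(2^{i-2})\le\frac t{\sigma_i}M_x(2^{i-1})\le\frac t{\sigma_i}M_x(2^i),\qquad x\in L_i .
$$
A set $U$ of diameter less than $2^{i-2}$ lies in $B(x,2^{i-2})$ for each $x\in U$. Hence $\int_{U\cap L_i}M_x(2^i)^{-1}d\nu(x)\le t/\sigma_i$. Every ball of radius $10\cdot2^i$ is covered by a bounded number of such sets. By the Fubini theorem and~\eqref{E:min}, the function
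$$
R_i(x)=\frac{\chi_{L_i}(x)}{M_x(2^i)}\int_{B(x,10\cdot2^i)}(f-f^*(\sigma_i))_+\,d\nu
$$
therefore satisfies
$$
\int R_i\,d\nu\le\frac{Ct}{\sigma_i}\int(f-f^*(\sigma_i))_+\,d\nu\le Ctf^{**}(\sigma_i).
$$
Now use~\eqref{E:gamma} with $\lambda=f^*(\sigma_i)$, and apply the Chebyshev inequality to $\sum_i2^{im}R_i$. Outside a set of measure $t/2$, the terms under consideration sum to at most
\begin{align*}
C\sum_{i\in\mathbb Z}2^{im}f^{**}(\sigma_i)&\le C\rho(t)^m\int_t^\infty f^{**}(s)\log^{m-1}\Big(\frac st\Big)\frac{ds}s\\
&\le C\rho(t)^m\Big(f^{**}(t)+\int_t^1f^*(s)\log^{m-1}\Big(\frac st\Big)\frac{ds}s\Big)\le CW(t).
\end{align*}
The first step compares the sum with an integral, and the second is the Fubini theorem. The third follows from~\eqref{E:low1} and~\eqref{E:low2}, because $f^{**}(t)\chi_{(0,2t)}\prec2f$ and $f^*(\cdot/2)\prec2f$. Thus, outside a set of measure $t/2$,
\begin{equation}\label{E:off}
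|u(x)|\le CW(t)+C(1+|x|)^{m-1}[u].
\end{equation}

Apply~\eqref{E:off} to the function $|x|$ with $m=1$. Since $T^11(t)\ge T^11(\frac14)>0$, we get $1+|x|\le CT^11(t)$ outside a set of measure $t/2$. There the last term of~\eqref{E:off} is at most $C[u]\,T^m1(t)\le CW(t)$. Hence $u^*(t)\le CW(t)$.

The same estimate, for the order $m-j$ and the derivatives of $u$ of order $j$, gives $g_j^*(t)\le CW_{m-j}(t)$. We conclude by~\eqref{E:holder}, since $F(t)\le f^{**}(t)$ for nonincreasing $F\prec f$.
\end{proof}

\begin{lemma}\label{L:local}
Let $0<a'<a\le\frac14$. There is a nonincreasing function $H$, constant on $(0,a')$, such that $\|H\|_{L^1}\le CK(a)$ and
$$
u^*(t)\le CW(a)+CT^mH(t),\qquad a'\le t\le a .
$$
\end{lemma}

\begin{proof}
Let $w$ be a nonincreasing function on $(0,a)$ such that $v=\A w$ satisfies $\rho^mv\le1$. Put $w_j=G_a^jw$. We claim that
$$
w_j\le C_mv^{1-j/m},\qquad1\le j\le m .
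$$
For $j=1$ this holds because $\rho v\le v^{1-1/m}$ and $v$ is nonincreasing. Since $tv(t)$ is nondecreasing, $\A(v^{1-j/m})\le\frac mjv^{1-j/m}$, and the claim follows by induction. As $v(t)\le\|w\|_{L^1}/t$, we obtain $\int_0^aw_j\le C_m\|w\|_{L^1}^{1-j/m}a^{j/m}$. This is trivially true also for $j=0$.

Apply Lemma~\ref{L:first} successively to $g_0,\dots,g_{m-1}$, and then use Lemma~\ref{L:weak}:
\begin{align*}
\int_0^au^*w&\le\sum_{j<m}g_j^*(a)\int_0^aw_j+\int_0^af^*w_m\\
&\le C\sum_{j=0}^m\big(W(a)\|w\|_{L^1}\big)^{1-j/m}K(a)^{j/m}\le\lambda_0\|w\|_{L^1}+CK(a).
\end{align*}
Here $\lambda_0=CW(a)$, with $C$ so large that also $u^*(a)\le\lambda_0$. We may replace $w$ by $w\chi_{\{u^*>\lambda_0\}}$. Writing $\mu(\lambda)=\nu(|u|>\lambda)$, we get
\begin{equation}\label{E:exc}
\int_{\lambda_0}^\infty\int_0^{\mu(\lambda)}w(s)\,ds\,d\lambda=\int_0^a(u^*-\lambda_0)_+w\le CK(a).
\end{equation}

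Define $\theta(0)=0$ and $\theta(t)=\min_{t\le s\le a}s/\rho(s)^m$ for $0<t\le a$. Both $\theta(t)$ and
$$
\frac t{\theta(t)}=\sup_{0<s\le a}\min\{1,t/s\}\rho(s)^m
$$
are nondecreasing. Hence the least concave majorant $\tilde\theta$ of $\theta$ satisfies $\tilde\theta\le2\theta$ \cite[Chapter 2, Proposition 5.10]{BS}. For each $L>0$, the derivative $w$ of $\frac12\min\{\tilde\theta(t),Lt\}$ is admissible in~\eqref{E:exc}. Letting $L\to\infty$, we arrive at
\begin{equation}\label{E:theta}
\int_{\lambda_0}^\infty\theta(\mu(\lambda))\,d\lambda\le CK(a).
\end{equation}

Consider the integers $k$ with $2^{k-1}\ge\lambda_0$ and $\mu(2^k)\ge a'$. For each of them choose $y_k\in[\mu(2^k),a]$ with $y_k/\rho(y_k)^m=\theta(\mu(2^k))$, and put
$$
H=\sum_k2^k\rho(y_k)^{-m}\chi_{(0,2y_k)} .
$$
Then $H$ is constant on $(0,a')$, and $\|H\|_{L^1}=2\sum_k2^k\theta(\mu(2^k))\le CK(a)$ by~\eqref{E:theta}. Let $a'\le t\le a$ and $u^*(t)>4\lambda_0$. The integer $k$ with $2^k<u^*(t)\le2^{k+1}$ occurs in the sum, and $y_k\ge\mu(2^k)>t$. By~\eqref{E:low1}, $T^mH(t)\ge T^mH(y_k)\ge c2^k\ge\frac c2u^*(t)$.
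\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:upper}]
Define $s_l\downarrow0$ by $K(s_l)=2^{-l}K(\frac14)$, $l\ge0$. Let $H_l$ be given by Lemma~\ref{L:local} for $a'=s_{l+1}$ and $a=s_l$. Then $\|H_l\|_{L^1}\le CK(s_{l+1})$, and consequently $H_l\le Cf^{**}(s_{l+1})$. The function $H=\sup_lH_l$ satisfies
$$
\int_0^sH\le C\sum_{s_{l+1}\le s}K(s_{l+1})+Csf^{**}(s)\le CK(s).
$$
So $H\prec Cf$, and
\begin{equation}\label{E:piece}
u^*(t)\le CW(s_l)+CT^mH(t),\qquad s_{l+1}\le t\le s_l .
\end{equation}

It remains to dominate all the numbers $W(s_l)$ by means of one function. Put $t_{-1}=1$ and $t_0=s_0$. For $k\ge1$ let $t_k$ be the largest $s_l$ with $W(s_l)>4^mW(t_{k-1})$, as long as there is one. For $k\ge0$ choose a nonincreasing $F_k\prec f$ with $T^mF_k(t_k)\ge2^{-m}W(t_k)$, and put
$$
\tilde F_k=\chi_{(0,t_{k-1})}\min\{F_k,F_k(t_k)\},\qquad\tilde F=\sup_k\tilde F_k .
$$
The value $T^mF(t)$ does not depend on the restriction of $F$ to $(0,t)$. Hence~\eqref{E:mink} gives $T^m\tilde F_k(t_k)\ge4^{-m}W(t_k)$. If $k$ is the last index with $t_k\ge s_l$, then
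\begin{equation}\label{E:W}
W(s_l)\le4^mW(t_k)\le16^mT^m\tilde F(t_k)\le16^mT^m\tilde F(s_l).
\end{equation}

Let $0<s<1$. The functions $\tilde F_k$ with $t_{k-1}\le s$ have total integral at most $\sum_{t_{k-1}\le s}K(t_{k-1})\le2K(s)$. Those with $t_k>s$ are bounded by $f^{**}(s)$. At most one index remains, and for it $\int_0^s\tilde F_k\le K(s)$. Thus $\tilde F\prec4f$. By~\eqref{E:piece} and~\eqref{E:W}, a small multiple of $H+\tilde F$ has the required properties.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:lower}]
Put $t_0=b$, so that $T^mf(t_0)=0$. Let $t_k$ be the largest dyadic number with $T^mf(t_k)>4^mT^mf(t_{k-1})$, as long as it exists and exceeds $\varepsilon$. For $k\ge1$ choose $z_k$ with $T^m_{z_k}f(t_k)\ge2^{-m}T^mf(t_k)$. By~\eqref{E:repr} and~\eqref{E:mink},
\begin{equation}\label{E:block}
\int D_{z_k}(t_k,\min\{a,t_{k-1}\})^m\,d\pi_f(a)\ge4^{-m}T^mf(t_k).
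\end{equation}
The bounded open sets
$$
O_a=\bigcup_{k\ge1,\ t_k<a}B\big(z_k,r_{z_k}(\min\{a,t_{k-1}\})\big),\qquad0<a\le b,
$$
increase with $a$. Since the $t_k$ are distinct dyadic numbers, $\nu(O_a)\le3a$.

Let $\delta_a=\dist(\cdot,\R^n\setminus O_a)$, and let $\Delta_a$ be the regularized distance \cite[Chapter VI, Theorem 2]{St}. It is smooth in $O_a$, comparable to $\delta_a$, and satisfies $|\nabla^j\Delta_a|\le C\delta_a^{1-j}$ in $O_a$ for $j\le m$. Hence $\Delta_a^m\in W^{m,\infty}(\R^n)$ and $|\nabla^m\Delta_a^m|\le C\chi_{O_a}$ a.e. Define
$$
u=\int\Delta_a^m\,d\pi_f(a).
$$
This is a finite sum, and it vanishes outside $O_b$. As the sets $O_a$ are nested,
$$
|\nabla^mu|^*(t)\le C\pi_f(\{a:\nu(O_a)>t\})\le Cf(t/3).
$$
On the ball $B(z_k,r_{z_k}(t_k))$ we have $\delta_a\ge D_{z_k}(t_k,\min\{a,t_{k-1}\})$. By~\eqref{E:block}, $u^*(t)\ge cT^mf(t_k)$ for $t<t_k$. Given $t\ge\varepsilon$ with $T^mf(2t)>0$, let $s\in(t,2t]$ be dyadic and let $k\ge1$ be the last index with $t_k\ge s$. Then $T^mf(2t)\le T^mf(s)\le4^mT^mf(t_k)\le Cu^*(t)$.
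\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:all}]
Proposition~\ref{P:lower} and monotone convergence show that
$$
\eta(b)\le C\sup\{\|u\|_Y:\|\nabla^mu\|_X\le1,\ \nu(u\ne0)\le3b\}
$$
for dyadic $b\le\frac18$. If $V^mX\hookrightarrow Y$, the right-hand side is finite by~\eqref{E:cheeger}, and then $\eta(1)<\infty$ by~\eqref{E:split}. If the embedding is compact, then $\eta(0_+)=0$ by~\eqref{E:small}. Conversely, Theorem~\ref{T:upper} gives
$$
\|u\|_Y\le4\|\chi_{(0,1/4)}u^*\|_Y\le C\eta(1)\|u\|_{V^mX}.
$$
This proves (a) and the necessity in (b).

Assume that $\eta(0_+)=0$, and first let $Y\ne L^\infty$. By Theorem~\ref{T:upper} and~\eqref{E:split},
$$
\|u\|_Y\le\big(C\eta(b)+C(b)\varphi_Y(a)\big)\|u\|_{V^mX}+u^*(a)\|1\|_Y,\qquad a,b\in(0,\tfrac14].
$$
The bracket can be made arbitrarily small by choosing first $b$ and then $a$. Hence a bounded sequence in $V^mX$ that converges in measure is a Cauchy sequence in $Y$. Compactness follows from Theorem~\ref{T:known}(iii).

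Now let $Y=L^\infty$. Then $T^m1$ is bounded by~\eqref{E:split}, which means that $\sup_zr_z(\frac12)<\infty$. Each ball $B(z,r_z(\frac12))$ meets a fixed ball of measure greater than $\frac12$, so $\Omega$ is bounded. By~\eqref{E:ball} with $a=\frac12$, $\rho(0_+)=0$, and thus $V^1L^1\cemb L^1$. Every bounded sequence in $V^mX$ therefore has a subsequence which is Cauchy in the norm $[\,\cdot\,]$. Letting $t\to0_+$ in~\eqref{E:heavy} and using~\eqref{E:chain}, we obtain
$$
\|u\|_{L^\infty}\le Cb^{-1}[u]+C\eta(b)\|u\|_{V^mX},\qquad0<b\le\tfrac12 .
$$
So this subsequence is Cauchy in $L^\infty$.
\end{proof}

\section{Examples}\label{S:ex}

We first consider Lebesgue and Zygmund spaces. For $1\le q<\infty$ and $\gamma\ge0$, the space $L^{q,q;\gamma}$ has the norm $\|f^*(s)\log^\gamma(2/s)\|_{L^q(0,1)}$.

\begin{theorem}\label{T:leb}
Let $\nu$ be log-concave, let $m\in\mathbb N$, $1\le p\le q<\infty$ and $\gamma\ge0$. Take $X=L^p$ and $Y=L^{q,q;\gamma}$, and put
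$$
\beta(t)=\Big(\frac t{I(t)}\Big)^mt^{\frac1q-\frac1p}\log^\gamma\frac2t .
$$
Then $S$ and $S_0$ are equivalent to $\sup_{(0,1)}\beta$, with constants depending only on $m$, $p$, $q$ and $\gamma$. The embedding $V^mL^p\cemb L^{q,q;\gamma}$ holds if and only if $\beta(t)\to0$ as $t\to0_+$.
\end{theorem}

For $p=q$ and $\gamma=m/2$ the inequality in question is the $m$-th order logarithmic Sobolev inequality. Then $S^{-1/m}$ is equivalent to the best $c$ in the Gaussian isoperimetric inequality $I(t)\ge ct\sqrt{\log(2/t)}$. Thus, for a log-concave measure, the logarithmic Sobolev inequality of one order and one exponent implies those of all higher and lower orders and all finite exponents, with no loss in the dimension.

The second example shows that Theorem~\ref{T:all} does not follow from first-order results by iteration.

\begin{theorem}\label{T:noiter}
There is a log-concave probability measure on the unit disc for which $V^2\exp L^{1/2}\hookrightarrow L^\infty$, while no rearrangement-invariant space $Z$ satisfies both $V^1\exp L^{1/2}\hookrightarrow Z$ and $V^1Z\hookrightarrow L^\infty$. In particular, $H^2_I$ is not bounded from $\exp L^{1/2}$ into $L^\infty$.
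\end{theorem}

\begin{proof}[Proof of Theorem~\ref{T:leb}]
The Boyd indices of $Y$ equal $1/q$, so $\kappa_Y<\infty$. By Theorem~\ref{T:free} it suffices to show that $N(a)$ is equivalent to $\beta_a=\sup_{(0,a)}\beta$. In this proof the constants depend only on $m$, $p$, $q$ and $\gamma$.

The lower bound follows by taking $f=\chi_{(0,t)}$. For the upper bound put $h=\chi_{(0,a)}\rho^mf^*$. Since $h(s)\le2^mh(s')$ for $s/2<s'<s$, we have $h^*(t)^q\le\sup_{s\ge t}h(s)^q\le C\int_{t/2}^1h(s)^q\,ds/s$. By the Fubini theorem and the embedding $L^p\hookrightarrow L^{p,q}$,
\[
\|h\|_Y^q\le C\int_0^1h(s)^q\log^{\gamma q}\frac2s\,ds\le C\beta_a^q\int_0^1s^{\frac qp-1}f^*(s)^q\,ds\le C\beta_a^q\|f\|_{L^p}^q .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:noiter}]
Let $\Omega$ be the unit disc. Since $\sum2^{-j/2}<\infty$, there are unit vectors $e_j$, $j\ge j_0$, for which the caps $\Omega_j=\{x\in\Omega:x\cdot e_j>1-2^{-j}\}$ are pairwise disjoint. The function $\psi(r)=1/(r\log(e/r))$ is convex and decreasing on $(0,1]$. Hence
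$$
V(x)=\psi(1-|x|)+\sum_{j\ge j_0}4^j(x\cdot e_j-1+2^{-j})_+
$$
is convex. Let $\nu$ be the probability measure proportional to $e^{-V}dx$. Then $\int e^V\,d\nu<\infty$, so $V\in\exp L$.

Let $z\in\Omega$ and $0<r\le1$, and put $y=(1-r/2)z$. The disc $B(y,r^2/4)$ is contained in $B(z,r)\cap\{|x|\le1-r/4\}$. Only the terms of the series with $2^j<4/r$ can be nonzero on this disc, so the oscillation of the series there is bounded. At $y$, the $j$-th term vanishes unless $z\in\Omega_j$ and $r<2^{1-j}$, and it never exceeds $2^j$. Therefore
\begin{equation}\label{E:ex}
\log\frac e{M_z(r)}\le C\psi(r)+\sum_j2^j\chi_{\Omega_j}(z)\chi_{(0,2^{1-j})}(r),
\end{equation}
where at most one index $j$ contributes for a given $z$. Since $\int_0^1\psi(r)^2r\,dr=1$, the function $f(s)=\log^2(e/s)$ satisfies
$$
T^2f\le2\sup_z\int_0^2f(M_z(r))\,r\,dr<\infty .
$$
Every $g$ in the unit ball of $\exp L^{1/2}$ satisfies $g^*\le Cf$. Theorem~\ref{T:all} thus yields $V^2\exp L^{1/2}\hookrightarrow L^\infty$.

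Suppose that $V^1\exp L^{1/2}\hookrightarrow Z$, and consider
$$
u(x)=\sum_{j\ge j_0}4^j(x\cdot e_j-1+2^{-j-1})_+ .
$$
We have $|\nabla u|\le4V^2$, so $u\in Z$. Moreover, $u\ge2^{j-2}$ on the disc with centre $(1-2^{-j-3})e_j$ and radius $2^{-j-3}$. By~\eqref{E:ex}, this disc has measure at least $\exp(-C2^j)$. Thus $u^*(t)\ge c\log(1/t)$ near zero, and $\exp L\subseteq Z$. The unbounded function $v(x)=\log\log(e/(1-|x|))$ satisfies $|\nabla v|=\psi(1-|x|)\le V$. Hence $v\in V^1Z\setminus L^\infty$.

Finally, suppose that $H^2_I$ were bounded from $\exp L^{1/2}$ into $L^\infty$. Then $1/I$ would be integrable, and $\|g\|_Z=\int_0^1g^*(s)\,ds/I(s)$ would define a rearrangement-invariant space such that $H^1_I$ maps $\exp L^{1/2}$ into $Z$ and $Z$ into $L^\infty$. By Theorem~\ref{T:known}(i), this contradicts what we have just proved.
\end{proof}

\end{document}
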